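\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HEC}{\mathcal{H}}
\newcommand{\Bell}{\mathcal{B}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\pa}{\mathsf{a}}
\DeclareMathOperator{\tr}{tr}

\title{Holographic Entropy Inequalities beyond\\ Superbalance and the Tripartite Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which linear combinations of entropies are monotonic under partial tracing on holographic states, and find that they are exactly those which are monotonic on all quantum states. It follows that mutual information is the only monotonic facet of the holographic entropy cone. The earlier argument for this statement assumed that all higher facets are superbalanced, which is now known to be false. We also show that no function of superbalanced quantities, linear or not, is monotonic unless it is constant inside the cone. We then disprove the conjecture that every superbalanced facet can be written in tripartite form. The conjecture fails for 21 or more parties, and it cannot be repaired by admitting conditional multipartite informations of any bounded order. The obstruction comes from finite projective planes.
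\end{abstract}

\section{Introduction}
\label{sec:intro}

The entropies computed by the Ryu--Takayanagi (RT) formula \cite{RT} for $\N$ boundary regions fill out a polyhedral cone, the holographic entropy cone (HEC) \cite{Bao}. We call the inequalities defining its facets holographic entropy inequalities (HEIs). The simplest are subadditivity (SA) and the monogamy of mutual information (MMI) \cite{HHM},
\begin{equation}
I(X:Y)\ge0\,,\qquad -I_3(X:Y:Z)\ge0\,.
\end{equation}
Together they imply strong subadditivity (SSA), since
\begin{equation}\label{eq:SSA}
I(X:Y|Z)=I(X:Y)-I_3(X:Y:Z)\,.
\end{equation}
Many thousands of further HEIs are known, but their meaning is not understood.

Hern\'andez-Cuenca, Hubeny and Jia \cite{HHJ} took two steps toward an interpretation. Their main result was a no-go theorem: a \emph{superbalanced} quantity, meaning one which vanishes on all Bell pairs, is never monotonic under partial tracing. Since \cite{HHR} had argued that all HEIs except SA are superbalanced, they concluded that no higher HEI is a correlation measure. They also introduced the \emph{tripartite form}
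\begin{equation}\label{eq:TF}
Q=\sum_\alpha -I_3(X_\alpha:Y_\alpha:Z_\alpha\,|\,W_\alpha)\,,
\end{equation}
used it to find over 1800 new six-party orbits, and conjectured that it captures all higher HEIs.

Ju and Czech \cite{JuCzech} have recently shown that at $\N=7$ there are higher facets which are not superbalanced. The no-go theorem of \cite{HHJ} says nothing about these, so the question of whether some higher HEI is a correlation measure is open again. The new facets also have no tripartite form, simply because \eqref{eq:TF} is superbalanced. They do not affect the conjecture that every \emph{superbalanced} HEI has a tripartite form, formulated in \cite[Conj.~5]{GHH} and \cite[Conj.~1]{HL}. Hubeny and Liu \cite{HL} proved this conjecture for the two infinite families of facets of \cite{CSWZ,CLY}.

In this paper we settle both questions. Our first result replaces the no-go theorem by a classification which assumes no balance condition: \emph{a linear quantity is monotonic in a given party on holographic states if and only if it is so on all quantum states}. The quantum monotones were determined by Alhejji and Smith \cite{AS}. Using their description, we show that the only facets monotonic in even one of the parties they involve are mutual informations. We further extend the theorem of \cite{HHJ} from linear to arbitrary functions of superbalanced quantities.

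Our second result is that \emph{for every $\N\ge21$ there is a superbalanced facet with no tripartite form}, even if arbitrary non-negative real coefficients are allowed in \eqref{eq:TF}. More generally, if one admits conditional multipartite informations $(-1)^nI_n$ of all orders $3\le n\le k$, then $k$ must grow at least like $\sqrt{\N}/2$ to capture all superbalanced facets.

The first result rests on a small graph model in which a light probe enters the entanglement wedge according to any prescribed access structure. For the second we write down an explicit vector on which every tripartite form is non-negative, and prove that adding Bell pairs never makes it holographic. A graph model for it would produce an arrangement of real subspaces with the incidence pattern of a finite projective plane, and we show that the dimensions of such an arrangement cannot be as small as required. This establishes that the facet exists, but does not give its coefficients.

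The paper is organized as follows. Section~\ref{sec:setup} fixes notation and collects the properties of minimal cuts that we need. Section~\ref{sec:mono} classifies the monotones and derives the two no-go statements. Section~\ref{sec:TF} disproves the tripartite form conjecture, using a standard lemma whose proof we include in appendix~\ref{app:iso}. We close with open questions in section~\ref{sec:disc}.

\section{Entropy Vectors and Graph Models}
\label{sec:setup}

\subsection{Notation and setup}

We label the parties $A_i$ by $i\in[\N]=\{1,\dots,\N\}$ and the purifier by $\N+1$. Subsystems are subsets $X\subseteq[\N]$. We write unions by juxtaposition and abbreviate $\{i\}$ to $i$. Entropy space consists of the real functions $S$ on subsystems with $S(\varnothing)=0$. Each is a multilinear polynomial in the indicator variables $x_i$, where $x_i=1$ if $i\in X$ and $x_i=0$ otherwise. An \emph{information quantity} $Q$ is a linear functional on this space. It \emph{involves} $A_i$ if some $S(X)$ with $i\in X$ appears in it with nonzero coefficient.

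A \emph{graph model} is a finite graph with positive edge weights and $\N+1$ distinguished vertices, the terminals. The other vertices are bulk vertices. For a vertex set $U$ let $c(U)$ be the total weight of the edges leaving $U$. For disjoint $U,U'$ let $w(U,U')$ be the total weight of the edges between them. An \emph{$X$-cut} is a vertex set whose terminals are exactly $X$, and $S(X)$ is the least weight of an $X$-cut.

By \cite{Bao}, the vectors $S$ obtained in this way are exactly the RT entropy vectors, and they form a full-dimensional polyhedral cone $\HEC_\N$. We call $Q$ \emph{valid} if $Q\ge0$ on $\HEC_\N$. The HEIs are the extreme rays of the cone of valid quantities. Thus every valid quantity is a sum of HEIs, and if an HEI is written as a sum of valid quantities, each summand is a multiple of it.

\subsection{Multipartite information and superbalance}

Define the finite difference $\Delta_XS(W)=S(XW)-S(W)$. For disjoint arguments, the conditional multipartite information is given by
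\begin{equation}\label{eq:In}
(-1)^n\,I_n(X_1:\dots:X_n\,|\,W)=-\Delta_{X_1}\cdots\Delta_{X_n}S(W)\,.
\end{equation}
Adding the parties of each $X_m$ one at a time writes \eqref{eq:In} as a sum of terms of the same type and order in which every $X_m$ is a single party.

A Bell pair has entropy vector $x_i+x_j-2x_ix_j$ if it is shared by two parties, and $x_i$ if it is shared with the purifier. These vectors lie in $\HEC_\N$. Their linear span $\Bell$ is the space of polynomials of degree at most two with no constant term. A quantity is \emph{superbalanced} \cite{HRR} if it vanishes on $\Bell$. By \eqref{eq:In}, every conditional $I_n$ with $n\ge3$ is superbalanced.

\subsection{Minimal cuts}

The cut weight obeys
\begin{equation}\label{eq:submod}
c(U)+c(U')\ge c(U\cap U')+c(U\cup U')\,,\qquad
c(U)+c(U')\ge c(U\setminus U')+c(U'\setminus U)\,.
\end{equation}
These have three standard consequences (see e.g.\ \cite{AHC}). Among the minimum-weight $X$-cuts there is a smallest one, $U(X)$. These cuts are \emph{nested}, meaning that $U(X)\subseteq U(Y)$ for $X\subseteq Y$. They are also \emph{disjoint}, meaning that $U(X)\cap U(Y)=\varnothing$ for $X\cap Y=\varnothing$.

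We will need the equality case of the proof of MMI in \cite{HHM}.

\begin{lemma}\label{lem:MMI}
Suppose $I_3(X:Y:Z)=0$, and put $U_1=U(XY)$, $U_2=U(XZ)$, $U_3=U(YZ)$. Then:
\begin{enumerate}
\item[(a)] $U(XYZ)=U_1\cup U_2\cup U_3$.
\item[(b)] $(U_1\cap U_2)\setminus U_3$ is a minimum-weight $X$-cut, and likewise for $Y$ and $Z$.
\item[(c)] Every edge leaving $U_1\cap U_2\cap U_3$ ends in one of the three cuts in (b).
\end{enumerate}
\end{lemma}
\begin{proof}
Label each vertex by the string in $\{0,1\}^3$ recording its membership in $U_1,U_2,U_3$. The vertices labelled $110$, $101$ and $011$ form cuts for $X$, $Y$ and $Z$. Those labelled $000$ form the complement of a cut for $XYZ$.

An edge is counted in $c(U_1)+c(U_2)+c(U_3)$ as many times as the Hamming distance between its two labels. If these labels differ, it is counted in the total weight of the four new cuts twice, once or not at all, according to whether two, one or none of them have even parity. The second count never exceeds the first.

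When $I_3=0$, the four new cuts must therefore have minimum weight, and the two counts must agree on every edge. This gives (b), and together with nesting it gives (a). For an edge from $111$ to a different label, the counts agree only if that label is $110$, $101$ or $011$. This gives (c).
\end{proof}

\section{Which Quantities are Correlation Measures?}
\label{sec:mono}

Consider a state on $A_1,\dots,A_\N$ and one more party $\pa$. It defines two $\N$-party entropy vectors: $S$, in which $\pa$ is traced out, and $S'$, in which $\pa$ is merged into $A_i$.

\begin{definition}
A function $\Phi$ of entropy vectors is \emph{monotonic in $A_i$} on a class of states if $\Phi(S')\ge\Phi(S)$ for every state in the class.
\end{definition}

For linear $\Phi$ this is the notion used in \cite{HHJ}. The difference $S'-S$ vanishes on subsystems not containing $i$. On $iJ$, with $J\subseteq[\N]\setminus i$, it equals the conditional entropy $S(\pa|iJ)$, which by SSA is a non-increasing function of $J$. We first show that holography imposes no further restriction on this function.

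\subsection{Probes with a prescribed access structure}

An \emph{up-set} $\Up$ is a family of subsets of $[\N]\setminus i$ which is closed under taking supersets. Define a vector $\delta^{i,\Up}$ which vanishes on subsystems not containing $i$ and otherwise equals
\begin{equation}
\delta^{i,\Up}(iJ)=\begin{cases}-1\,,&J\in\Up\,,\\ +1\,,&J\notin\Up\,.\end{cases}
\end{equation}

\begin{lemma}\label{lem:probe}
For every up-set $\Up$ there is a graph model with $S'-S=\delta^{i,\Up}$.
\end{lemma}
\begin{proof}
If $\Up$ is empty, join $\pa$ to the purifier by a unit edge. If $\Up$ contains all subsets, join $\pa$ to $A_i$ instead. Otherwise let $J_1,\dots,J_m$ be the minimal members of $\Up$, which are nonempty. Introduce bulk vertices $v_1,\dots,v_m,u$ and the following edges, omitting any of weight zero:
\begin{itemize}
\item Join $v_l$ to each party in $J_l$ with weight $3$, and to the purifier with weight $3(|J_l|-1)$.
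\item Join $u$ to each $v_l$ with weight $2$, to $A_i$ with weight $2(m-1)$, and to $\pa$ with weight $1$.
\end{itemize}
Consider a minimum-weight cut for $iJ$ or for $\pa iJ$. Moving $v_l$ into the cut changes the contribution of its edges to terminals by $3(2|J_l\setminus J|-1)$. This is at least $3$ in absolute value, while the only other edge at $v_l$ has weight $2$. Hence $v_l$ is in the cut exactly when $J_l\subseteq J$.

Let $t$ be the number of such $l$. Moving $u$ into the cut changes the contribution of its edges to $A_i$ and the $v_l$ by $2(1-2t)$. This outweighs the edge to $\pa$, so $u$ is in the cut exactly when $t\ge1$, that is, when $J\in\Up$.

The cuts for $iJ$ and $\pa iJ$ therefore contain the same bulk vertices, and their weights differ only through the unit edge from $u$ to $\pa$. This gives the claim.
\end{proof}

\subsection{Classification of monotones}

\begin{theorem}\label{thm:mono}
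For an information quantity $Q$ and a party $A_i$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ is monotonic in $A_i$ on holographic states.
\item[(b)] $Q(\delta^{i,\Up})\ge0$ for every up-set $\Up$.
\item[(c)] There are coefficients $\lambda_{j,J}\ge0$ and a quantity $Q_0$ not involving $A_i$ such that
\begin{equation}\label{eq:decomp}
Q=Q_0+\sum_{j\ne i}\ \sum_{J\subseteq[\N]\setminus ij}\lambda_{j,J}\,I(i:j\,|\,J)\,.
\end{equation}
\item[(d)] $Q$ is monotonic in $A_i$ on all quantum states.
\end{enumerate}
\end{theorem}

The equivalence of (c) and (d) is due to Alhejji and Smith \cite{AS}. The use of access structures to test monotonicity appears there and in \cite{ILW}. The new point is that holographic states suffice for the test.

\begin{proof}
Lemma~\ref{lem:probe} shows that (a) implies (b).

Assume (b), and let $\gamma_J$ be the coefficient of $S(iJ)$ in $Q$. The empty and full up-sets give $\sum_J\gamma_J=0$. The others then give $\sum_{J\in\Up}\gamma_J\le0$. Any non-increasing function $g(J)$ is a constant minus a non-negative combination of indicators of up-sets, so it obeys $\sum_J\gamma_J\,g(J)\ge0$. Such functions are defined by the inequalities $g(J)-g(jJ)\ge0$, and Farkas' lemma therefore yields $\lambda_{j,J}\ge0$ with
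\begin{equation}
\sum_J\gamma_J\,S(iJ)=\sum_{j,J}\lambda_{j,J}\big(S(iJ)-S(ijJ)\big)\,.
\end{equation}
Each bracket equals $I(i:j|J)+S(J)-S(jJ)$, which proves (c).

Merging $\pa$ into $A_i$ leaves $Q_0$ unchanged and increases $I(i:j|J)$ by $I(\pa:j|iJ)\ge0$. Hence (c) implies (d).

Finally, (d) implies (a), because random tensor network states reproduce the entropies of any graph model, up to an overall scale, to arbitrary accuracy \cite{RTN}.
\end{proof}

We can now treat all facets at once, whether or not they are superbalanced.

\begin{corollary}\label{cor:facet}
If an HEI involves $A_i$ and is monotonic in $A_i$ on holographic states, then it is a multiple of $I(i:j)$ for some party $j$.
\end{corollary}
\begin{proof}
Write the HEI $Q$ as in \eqref{eq:decomp}. If $S$ is holographic, then so is the vector $X\mapsto S(X\setminus i)$, obtained by giving the region $A_i$ to the purifier. On this vector $Q$ takes the value $Q_0(S)$, so $Q_0$ is valid. By \eqref{eq:SSA},
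\begin{equation}
Q=Q_0+\sum_{j,J}\lambda_{j,J}\,I(i:j)+\sum_{j,J}\lambda_{j,J}\big(-I_3(i:j:J)\big)
\end{equation}
is then a sum of valid quantities. Since $Q$ involves $A_i$, some $\lambda_{j,J}$ is positive. Since $Q$ is a facet, it must be a multiple of the corresponding $I(i:j)$.
\end{proof}

The proofs use only static states, together with SSA and MMI. Both inequalities hold for covariant holographic entropies \cite{Wall}. Theorem~\ref{thm:mono} and corollary~\ref{cor:facet} therefore also apply to time-dependent states and to the extremal inequalities valid for them, whether or not these agree with the static ones.

\subsection{Nonlinear quantities}

One might still hope to build a correlation measure from products, ratios or minima of superbalanced quantities. Any such function $\Phi$ obeys $\Phi(S)=\Phi(T)$ whenever $S-T\in\Bell$. The next theorem excludes all of them, with no continuity assumption.

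\begin{theorem}\label{thm:nonlinear}
Let $\Phi:\HEC_\N\to\mathbb R$ depend only on the values of superbalanced quantities. If $\Phi$ is monotonic in every party on holographic states, then it is constant on the interior of $\HEC_\N$.
\end{theorem}
\begin{proof}
We first show that $\Bell$ and the non-negative multiples of the vectors $\delta^{i,\Up}$ generate all of entropy space. Let $Q$ be non-negative on the polyhedral cone they generate. Then $Q$ is superbalanced and has the form \eqref{eq:decomp} for each $i$. Evaluating \eqref{eq:decomp} on $x_ix_j\in\Bell$ gives $\sum_J\lambda_{j,J}=0$, so all the $\lambda_{j,J}$ vanish. Thus $Q$ involves no party, and $Q=0$, as required.

Next fix a compact subset of the interior of $\HEC_\N$, and let $S^{i,\Up}$ be the vector $S$ of the graph in lemma~\ref{lem:probe}. For all sufficiently small $\epsilon>0$ and all $T$ in the compact set, $T-\epsilon S^{i,\Up}$ is holographic. Take a graph model for it and glue on, along the terminals, the graph of lemma~\ref{lem:probe} with its weights multiplied by $\epsilon$. In the resulting state, merging $\pa$ into $A_i$ changes the entropy vector from $T$ to $T+\epsilon\delta^{i,\Up}$. Hence $\Phi(T+\epsilon\delta^{i,\Up})\ge\Phi(T)$.

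Now take interior points $S$ and $T$. Write $T-S$ as an element of $\Bell$ plus a non-negative combination of the $\delta^{i,\Up}$. Travel from $S$ to $T$ in $n$ rounds, in each of which we add $1/n$ of every term in turn. For large $n$ the steps are small, and the path stays in a fixed compact neighborhood of the segment $ST$ within the interior. No step decreases $\Phi$, so $\Phi(T)\ge\Phi(S)$. Exchanging $S$ and $T$ gives equality.
\end{proof}

\section{Superbalanced HEIs with no Tripartite Form}
\label{sec:TF}

We now turn to the conjecture of \cite{HHJ,GHH,HL}. We will refute the following weaker version of it, for every fixed $k$.

\begin{definition}
Let $k\ge3$. A quantity has a \emph{form of order $k$} if it is a combination, with non-negative real coefficients, of terms $(-1)^nI_n(X_1:\dots:X_n|W)$ with $3\le n\le k$ and disjoint arguments in $[\N]$.
\end{definition}

A tripartite form is a form of order $3$. At the other extreme, every superbalanced HEI has a form of order $\N$, because its coefficients in the basis of multipartite informations alternate in sign \cite{HRR,HHJ}.

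Our strategy is to find a function $F$ such that all forms of order $k$ are non-negative on $-F$, although $-F$ does not belong to $\HEC_\N+\Bell$.

\subsection{A vector from a projective plane}

Let $q\ge2k-2$ be a prime power, and identify the parties with the $\N=q^2+q+1$ points of the projective plane over $\mathbb F_q$. There are also $\N$ lines. Each line has $q+1$ points and each point is on $q+1$ lines. Two points lie on exactly one line, and two lines meet in exactly one point. Define
\begin{equation}\label{eq:F}
F(X)=\psi([\N]\setminus X)\,,\qquad
\psi(Y)=\begin{cases}
k^2\,,&Y=\varnothing\,,\\
k\,,&|Y|=1\,,\\
1\,,&|Y|\ge2\text{ and $Y$ is contained in a line,}\\
0\,,&\text{otherwise.}
\end{cases}
\end{equation}
The case relevant to the tripartite form is $k=3$, $q=4$, $\N=21$. Note that $F(X)=0$ whenever $|X|<q^2$, and that $q^2\ge16$.

\begin{lemma}\label{lem:positive}
Every form of order $k$ is non-negative on the vector $-F$.
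\end{lemma}
\begin{proof}
By \eqref{eq:In} and the remark following it, we must show that $\Delta_{j_1}\cdots\Delta_{j_n}F(W)\ge0$ for any set $J=\{j_1,\dots,j_n\}$ of $n\le k$ parties outside $W$. With $Y=[\N]\setminus JW$, this difference equals
\begin{equation}\label{eq:alt}
\sum_{T\subseteq J}(-1)^{|T|}\,\psi(YT)\,.
\end{equation}
There are three cases.
\begin{itemize}
\item Let $|Y|\ge2$. If $Y$ is not collinear, every term vanishes. If $Y$ lies on a line $\ell$, then \eqref{eq:alt} equals $\sum_{T\subseteq J\cap\ell}(-1)^{|T|}$, which is $0$ or $1$.
\item Let $Y=\{p\}$. The empty $T$ contributes $k$. For each line through $p$ which meets $J$, the nonempty $T$ on that line contribute $-1$ in total. The sum is at least $k-n\ge0$.
\item Let $Y=\varnothing$. The terms with $|T|\le1$ contribute $k^2-nk\ge0$. For each line $\ell$ which meets $J$, the larger $T$ on that line contribute $|J\cap\ell|-1\ge0$.\qedhere
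\end{itemize}
\end{proof}

\subsection{From graph models to subspaces}

We must rule out a graph model for $B-F$ for \emph{every} $B\in\Bell$, however large. The Bell pairs cannot just be subtracted, since \cite{JuCzech} shows that doing so can take a vector out of the HEC. Instead we use the many instances of MMI which $B-F$ saturates to locate them in the graph.

The argument applies to a general function $F$. Call a party $j\notin X$ \emph{inert over $X$} if $F(jY)=F(Y)$ for all $Y\subseteq X$. Call $X$ \emph{closed} if every party outside $X$ is inert over it.

\begin{proposition}\label{prop:subspaces}
Let $F$ be a rational-valued function which vanishes on all subsystems of at most four parties, and suppose that $B-F\in\HEC_\N$ for some $B\in\Bell$. Then there are an integer $M>0$ and subspaces $K_1,\dots,K_\N$ of a finite-dimensional real vector space $K$ such that
\begin{equation}\label{eq:dim}
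\dim\bigcap_{j\notin X}K_j\le M\,F(X)
\end{equation}
for all $X$, with equality whenever $X$ is closed.
\end{proposition}

For $X=[\N]$ the intersection is understood to be $K$.

\begin{proof}
Take a graph model for $S=B-F$ and fix a minimum-weight cut for each $X$. The requirements that the weights be non-negative, and that these cuts be minimal with weights $B(X)-F(X)$, form a rational linear system in the edge weights and the coefficients of $B$. This system has a real solution, and hence a rational one. So we may assume that $B$ and the weights are rational.

Among the rational models of $S$, choose one with the fewest vertices. Multiply its weights, together with $B$ and $F$, by an integer $M$ which makes the weights integral. We keep the same symbols for the rescaled objects, so the bound to be proved is $F(X)$.

Third differences of $B$ vanish. Consequently
\begin{equation}\label{eq:inert}
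I_3(j:Y:Z)=0\quad\text{if $j$ is inert over $X$ and $Y,Z\subseteq X$ are disjoint.}
\end{equation}
Every party is inert over any set of at most three other parties.

\medskip\noindent\emph{Step 1: the only minimum-weight cut for a single party $i$ is $\{i\}$.}
Let $U$ be such a cut. By \eqref{eq:submod}, $U(X)\cup U$ is a minimum-weight $X$-cut if $i\in X$, and $U(X)\setminus U$ is one if $i\notin X$. Contracting $U$ to a single terminal therefore preserves all entropies. Since the number of vertices is minimal, $U=\{i\}$.

\medskip\noindent\emph{Step 2: the sets of bulk vertices $V_{ij}=U(ij)\setminus\{i,j\}$ are pairwise disjoint.}
For disjoint pairs this follows from the disjointness of minimal cuts. For pairs $ij$ and $il$, we have $I_3(i:j:l)=0$. By lemma~\ref{lem:MMI}(b) and step 1,
\[
V_{ij}\cap V_{il}\subseteq T:=U(ij)\cap U(il)\cap U(jl)\,.
\]
The set $T$ contains no terminals. By lemma~\ref{lem:MMI}(c), every edge leaving it ends on $i$, $j$ or $l$. The edges touching $T$ thus form a separate three-terminal network, which affects the entropies only through the least weights $m_i,m_j,m_l$ needed to separate each of its terminals from the other two. These numbers obey the triangle inequalities. We can therefore replace the network by an edge $ij$ of weight $(m_i+m_j-m_l)/2$ and the two analogous edges. Minimality of the number of vertices forces $T=\varnothing$.

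\medskip\noindent\emph{Step 3: if $j$ is inert over a nonempty set $X$, then}
\begin{equation}\label{eq:addparty}
U(jX)=U(X)\cup\bigcup_{i\in X}U(ij)\,.
\end{equation}
For $|X|=1$ this is nesting. Otherwise write $X=iY$. Equation \eqref{eq:inert} and lemma~\ref{lem:MMI}(a) give $U(jX)=U(X)\cup U(ij)\cup U(jY)$. Applying the induction hypothesis to $U(jY)$ and using $U(Y)\subseteq U(X)$ gives \eqref{eq:addparty}.

\medskip\noindent\emph{Step 4: the sets $V_{ij}$ account exactly for $B$.}
Define the $X$-cut
\begin{equation}
R(X)=X\cup\bigcup_{\{i,j\}\subseteq X}V_{ij}\,.
\end{equation}
By steps 1 and 3, $R(X)=U(X)$ for $|X|\le4$, so $c(R(X))=S(X)=B(X)$ for these $X$.

By step 2, the indicator of the event that a given vertex lies in $R(X)$ is one of $0$, $x_i$ or $x_ix_j$. An edge whose endpoints have indicators $y$ and $y'$ contributes its weight times $y+y'-2yy'$. Hence $c(R(X))$ is a multilinear polynomial of degree at most four. Such a polynomial is determined by its values on sets of size at most four, so
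\begin{equation}
c(R(X))=B(X)\qquad\text{for all }X\,.
\end{equation}

Let $V_*$ be the set of bulk vertices lying in no $V_{ij}$. For $D\subseteq V_*$, the set $R(X)\cup D$ is an $X$-cut of weight $B(X)+c(D)-2w(D,R(X))$. This weight is at least $S(X)=B(X)-F(X)$, and therefore
\begin{equation}\label{eq:G}
G(X):=\max_{D\subseteq V_*}\big[\,2w(D,R(X))-c(D)\,\big]\le F(X)\,.
\end{equation}

\medskip\noindent\emph{Step 5: $G(X)=F(X)$ if $X$ is closed.}
It suffices to show that $U(X)=R(X)\cup D$ for some $D\subseteq V_*$. Nesting gives $U(X)\supseteq R(X)$. Disjointness shows that $U(X)$ misses $V_{ij}$ if $i,j\notin X$.

It remains to consider $i\in X$ and $j\notin X$. Suppose that $v\in U(X)\cap V_{ij}$, and write $X=iY$. By step 1, $Y$ is nonempty. Since $j$ is inert over $X$, we have $I_3(i:j:Y)=0$. The bulk vertex $v$ lies in $U(ij)\cap U(iY)$, so lemma~\ref{lem:MMI}(b) and step 1 imply that $v\in U(jY)$. By \eqref{eq:addparty}, $v$ then lies either in $U(Y)$ or in $V_{jl}$ for some $l\in Y$. The first option contradicts the disjointness of $U(Y)$ and $U(ij)$. The second contradicts step 2.

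\medskip\noindent\emph{Step 6: $G(X)$ is the dimension of a space of linear relations.}
Split every edge into parallel edges of unit weight. For each unit edge from a vertex $v\in V_*$ to a party $i$, attach to $v$ two new pendant vertices, called sources, with label $\{i\}$. For each unit edge from $v\in V_*$ to a set $V_{ij}$, attach two sources with label $\{i,j\}$. Then merge all the original vertices outside $V_*$ into a single sink.

Let $\Omega$ be the set of sources, and let $\Omega(X)$ consist of those whose label is contained in $X$. Exactly $2w(D,R(X))$ sources of $\Omega(X)$ are attached to $D$. By Menger's theorem, the maximum number of edge-disjoint paths from $\Omega(X)$ to the sink is
\begin{equation}\label{eq:menger}
\min_{D\subseteq V_*}\big[\,c(D)+|\Omega(X)|-2w(D,R(X))\,\big]=|\Omega(X)|-G(X)\,.
\end{equation}

We now use the classical theorem that gammoids are representable over the reals \cite{Mason,Lindstrom}.\footnote{The usual statement concerns vertex-disjoint paths in a directed graph. The version used here follows by applying it to the line graph, with both orientations of every edge.} It provides real vectors $g_\omega$, for $\omega\in\Omega$, such that the rank of any subfamily equals the maximum number of edge-disjoint paths from the corresponding sources to the sink.

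Let $K\subseteq\mathbb R^\Omega$ be the space of linear relations among the $g_\omega$. Let $K_j$ consist of the relations which use no source whose label contains $j$. Then $\bigcap_{j\notin X}K_j$ is the space of relations among the vectors indexed by $\Omega(X)$. By \eqref{eq:menger} its dimension is $G(X)$. Equation \eqref{eq:G} and step 5 complete the proof.
\end{proof}

\subsection{A dimension bound}

We next show that real subspaces with the incidence pattern of a projective plane must have fairly large dimensions. Angle brackets denote the uniform average over points $p$ or over lines $\ell$.

Our method is to choose a balanced inner product and then bound ranks by traces. It is borrowed from work on Sylvester--Gallai theorems and design matrices \cite{BDWY,DvirHu,DGOS}. The inner product is supplied by the following known lemma (cf.\ \cite{Barthe,BCCT}), which we prove in appendix~\ref{app:iso}.

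\begin{lemma}\label{lem:iso}
Let $E_\ell$ be finitely many subspaces of a nonzero finite-dimensional real vector space $E$, and put $\mu=\langle\dim E_\ell\rangle/\dim E$. Suppose that $\langle\dim(Z\cap E_\ell)\rangle<\mu\dim Z$ for every subspace $0\ne Z\subsetneq E$. Then $E$ has an inner product for which the orthogonal projectors $\Pi_\ell$ onto the $E_\ell$ obey $\langle\Pi_\ell\rangle=\mu\,\mathbf 1$.
\end{lemma}

\begin{proposition}\label{prop:bound}
Assign subspaces $K_p$ and $K_\ell$ of a finite-dimensional real vector space $K$ to the points and lines of a projective plane of order $q$. Suppose that $K_p\cap K_{p'}=K_\ell$ for distinct points $p,p'\in\ell$, and that $K_\ell\cap K_{\ell'}=0$ for distinct lines. Then
\begin{equation}\label{eq:bound}
\langle\dim K_p\rangle\ge\frac{(q+1)^2}{2q}\,\langle\dim K_\ell\rangle\,.
\end{equation}
\end{proposition}
\begin{proof}
For a subspace $Z\subseteq K$ put $a(Z)=\langle\dim(Z\cap K_p)\rangle$ and $b(Z)=\langle\dim(Z\cap K_\ell)\rangle$. We may assume that $b(K)>0$.

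We first cut $K$ into pieces to which lemma~\ref{lem:iso} applies, using a filtration of Harder--Narasimhan type, $0=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_m=K$. Given $Z_{r-1}$, choose $Z_r\supsetneq Z_{r-1}$ so as to maximize
\begin{equation}
\mu_r=\frac{b(Z_r)-b(Z_{r-1})}{\dim Z_r-\dim Z_{r-1}}\,,
\end{equation}
and among the maximizers take one of least dimension. The ratio has finitely many possible values, so this choice can be made. We have $\mu_1>0$. We also have $\mu_{r+1}\le\mu_r$, since otherwise $Z_{r+1}$ would have given a larger ratio at step $r$.

Fix $r$, let $E=Z_r/Z_{r-1}$, and let $E_p$ and $E_\ell$ be the images in $E$ of $Z_r\cap K_p$ and $Z_r\cap K_\ell$. Their average dimensions are
\[
a_r=a(Z_r)-a(Z_{r-1})\,,\qquad b_r=b(Z_r)-b(Z_{r-1})=\mu_r\dim E\,,
\]
and $E_\ell\subseteq E_p$ whenever $p\in\ell$. For $Z_{r-1}\subsetneq Z\subsetneq Z_r$, the intersection of $Z/Z_{r-1}$ with $E_\ell$ is the image of $Z\cap K_\ell$. Its average dimension is $b(Z)-b(Z_{r-1})$, which by the choice of $Z_r$ is strictly less than $\mu_r\dim(Z/Z_{r-1})$. Lemma~\ref{lem:iso} therefore gives an inner product on $E$ with $\sum_\ell\Pi_\ell=\N\mu_r\mathbf 1$, where $\N=q^2+q+1$.

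The symmetric operator $C_p=\sum_{\ell\ni p}\Pi_\ell$ has range inside $E_p$, so $(\tr C_p)^2\le\dim E_p\,\tr C_p^2$. Taking square roots, averaging and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
(q+1)^2b_r^2=\langle\tr C_p\rangle^2\le a_r\,\langle\tr C_p^2\rangle\,.
\end{equation}
Distinct lines share one point and each line has $q+1$ points, so
\begin{equation}
\sum_pC_p^2=\Big(\sum_\ell\Pi_\ell\Big)^2+q\sum_\ell\Pi_\ell=\N\mu_r(\N\mu_r+q)\,\mathbf 1\,.
\end{equation}
Thus $\langle\tr C_p^2\rangle=b_r(\N\mu_r+q)$. Dividing \eqref{eq:CS} by $b_r$, we find
\begin{equation}\label{eq:piece}
(q+1)^2\,b_r\le(\N\mu_r+q)\,a_r\,,
\end{equation}
which also holds trivially if $b_r=0$.

It remains to bound $\mu_1$. For distinct $p,p'\in\ell$, the subspaces $Z_1\cap K_p$ and $Z_1\cap K_{p'}$ of $Z_1$ intersect in $Z_1\cap K_\ell$. Averaging over pairs of points gives $2a_1-b_1\le\dim Z_1$, that is, $2a_1\le(1+\mu_1)\dim Z_1$. Inserting this into \eqref{eq:piece} yields
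\[
2(q+1)^2\mu_1\le(\N\mu_1+q)(1+\mu_1)\,.
\]
Since $(q+1)^2=\N+q$, this is the same as
\begin{equation}
(q-\N\mu_1)(1-\mu_1)\ge0\,.
\end{equation}
Distinct $K_\ell$ intersect trivially, so $\mu_1\le1/2$. It follows that $\N\mu_r\le\N\mu_1\le q$ for every $r$. Then \eqref{eq:piece} implies $(q+1)^2b_r\le2q\,a_r$, and summing over $r$ proves \eqref{eq:bound}.
\end{proof}

\subsection{Failure of the conjecture}

\begin{theorem}\label{thm:TF}
Let $k\ge3$, and let $q\ge2k-2$ be a prime power. For every $\N\ge q^2+q+1$, the cone $\HEC_\N$ has a superbalanced facet which has no form of order $k$. In particular, for every $\N\ge21$ there is a superbalanced HEI with no tripartite form.
\end{theorem}
\begin{proof}
First take $\N=q^2+q+1$, and let $F$ be given by \eqref{eq:F}.

The complement $X$ of any line $\ell$ is closed. To see this, take $j\in\ell$ and $Y\subseteq X$. If $Y=X$, then $F(Y)=F(jY)=1$. Otherwise the complements of $Y$ and of $jY$ each contain at least two points of $\ell$ and a point off $\ell$, so $F(Y)=F(jY)=0$.

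Suppose that $-F\in\HEC_\N+\Bell$. Take the subspaces $K_p$ of proposition~\ref{prop:subspaces}, and set $K_\ell=\bigcap_{p\in\ell}K_p$. The equality case of \eqref{eq:dim} gives $\dim K_\ell=M$. For distinct points and distinct lines, the inequality gives
\begin{equation}
\dim K_p\le kM\,,\qquad\dim(K_p\cap K_{p'})\le M\,,\qquad K_\ell\cap K_{\ell'}=0\,.
\end{equation}
If $\ell$ is the line through $p$ and $p'$, then $K_p\cap K_{p'}$ contains $K_\ell$, and must equal it by dimension. Proposition~\ref{prop:bound} therefore applies, and yields
\begin{equation}
k\ge\frac{(q+1)^2}{2q}=\frac q2+1+\frac1{2q}>k\,.
\end{equation}
For the plane with $21$ points this reads $3\ge25/8$. The contradiction shows that $-F\notin\HEC_\N+\Bell$.

For larger $\N$, extend $F$ so that it ignores the additional parties. Lemma~\ref{lem:positive} still holds, because any difference taken in an additional party vanishes. We also still have $-F\notin\HEC_\N+\Bell$, as one sees by merging the additional parties into the purifier.

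The cone $\HEC_\N+\Bell$ is polyhedral, so there is a quantity $Q$ which is non-negative on it and has $Q(-F)<0$. This $Q$ is valid and superbalanced. Write it as a sum of HEIs. On any Bell pair, each summand is non-negative and the total is zero, so each summand is superbalanced. At least one of them is negative on $-F$, and by lemma~\ref{lem:positive} that one has no form of order $k$.
\end{proof}

Let $k(\N)$ be the least order which suffices for all superbalanced facets of $\HEC_\N$. Since the ratio of consecutive primes tends to one, theorem~\ref{thm:TF} and the sign alternation recalled above give
\begin{equation}\label{eq:growth}
\big(\tfrac12-o(1)\big)\sqrt{\N}\le k(\N)\le\N\,.
\end{equation}

\section{Discussion}
\label{sec:disc}

We have shown that the inequalities special to holography create no new linear correlation measures: whenever a linear quantity is monotonic on holographic states, SSA is already the reason. The conclusion of \cite{HHJ} that higher HEIs are not correlation measures therefore survives the failure of superbalance. It holds for every facet and for each party separately. Among functions of superbalanced quantities, passing to nonlinear ones does not help.

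We have also shown that the tripartite form, despite its success for six parties and for the known infinite families, does not capture all superbalanced facets. Properties deduced from it, such as those in \cite{HL}, remain true for the HEIs which have such a form, but need a separate proof in general. A related phenomenon is known in combinatorial optimization, where not every submodular function can be expressed through graph cuts \cite{ZCJ}. Theorem~\ref{thm:TF} is a third-order analog, in which arbitrary quadratic terms may be added for free.

Our argument leaves several questions open. The first is to write down a violated facet. For $\N=21$ it can in principle be found by linear programming, for instance using the real contraction maps of \cite{GHHS}. The problem is very large, although the symmetries of the plane reduce it considerably.

The second is the smallest $\N$ at which the conjecture fails, which we have no reason to think is $21$. Proposition~\ref{prop:bound} uses only linear representability over the reals, while graph models are much more constrained. The plane with $13$ points, for which \eqref{eq:bound} gives only $8/3$, is a natural next test. It would also be good to close the gap in \eqref{eq:growth}.

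Finally, the conjecture in \cite{GHH,HL} concerns each HEI with a fixed choice of purifier, and this is the statement we have disproved. We have not excluded the weaker possibility that every superbalanced facet acquires a tripartite form for \emph{some} choice of purifier.

\appendix

\section{Existence of a balanced inner product}
\label{app:iso}

Here we prove lemma~\ref{lem:iso}. Let $n=\dim E$ and $b(Z)=\langle\dim(Z\cap E_\ell)\rangle$. The case $n=1$ is trivial, so assume $n\ge2$. Fix a reference inner product. For a positive definite form $g$ of unit determinant, define
\begin{equation}
\varphi(g)=\big\langle\log\det(g|_{E_\ell})\big\rangle\,,
\end{equation}
where each determinant is taken in a reference-orthonormal basis of $E_\ell$, and equals $1$ if $E_\ell=0$.

\paragraph{The minimum is attained:}
Take a minimizing sequence. Write the eigenvalues of its members as $e^{\tau_1}\le\dots\le e^{\tau_n}$, with $\sum_r\tau_r=0$. After passing to a subsequence, the corresponding orthonormal eigenbases converge to a basis $u_1,\dots,u_n$. Let $Y_r$ be the span of $u_1,\dots,u_r$, with $Y_0=0$. Let $J_\ell$ be the set of $r$ for which $Y_r\cap E_\ell\ne Y_{r-1}\cap E_\ell$.

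Choosing one vector in $(Y_r\cap E_\ell)\setminus Y_{r-1}$ for each $r\in J_\ell$ gives a basis of $E_\ell$. Its components along the $u_r$ with $r\in J_\ell$ form an invertible triangular matrix. For an orthonormal basis of $E_\ell$ expressed in the eigenbasis of $g$, the minor indexed by $J_\ell$ is therefore bounded away from zero far along the sequence. The Cauchy--Binet formula then gives
\[
\log\det(g|_{E_\ell})\ge\sum_{r\in J_\ell}\tau_r-C
\]
for a constant $C$. Averaging over $\ell$, using $\sum_r\tau_r=0$ and summing by parts, we obtain
\begin{equation}
\varphi(g)+C\ge\sum_{r=1}^n\tau_r\big(b(Y_r)-b(Y_{r-1})-\mu\big)=\sum_{r=1}^{n-1}(\tau_{r+1}-\tau_r)\big(\mu r-b(Y_r)\big)\,.
\end{equation}
By hypothesis every factor $\mu r-b(Y_r)$ is strictly positive. Since $\varphi$ is bounded above along the sequence, $\tau_n-\tau_1$ is bounded. A further subsequence thus converges to a minimizer.

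\paragraph{The minimizer is balanced:}
Take the minimizer as the new reference inner product, which changes $\varphi$ only by a constant. For any traceless symmetric $H$, the derivative of $\varphi(e^{sH})$ at $s=0$ is $\tr(\langle\Pi_\ell\rangle H)$, and this must vanish. Hence $\langle\Pi_\ell\rangle$ is a multiple of the identity. Taking its trace shows that the multiple is $\mu$.\qed

\end{document}
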